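\documentclass{article}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\wdesc}{wdesc}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}

\begin{document}
\title{Exponentially smaller upper bounds for wide-sense $2$-frameproof codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known alphabet-free upper bounds on the size of a wide-sense $2$-frameproof code of length $n$ have order $2^n/\sqrt n$, and Zhao and Zhang conjectured that the true maximum has smaller order. We prove that, for large $n$, such a code has at most $2^{2n/3}$ codewords, whatever the alphabet. We obtain smaller exponents for alphabets of size $3$, $4$ and $5$; for instance, a ternary code has at most $2(3/2)^n$ codewords. Finally, for binary $2$-frameproof codes, we improve the classical bound $O(2^{n/2})$ to $O(2^{n/2}/\sqrt n)$.
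\end{abstract}

\section{Introduction}
In the fingerprinting model of Boneh and Shaw~\cite{BS}, each copy of a digital product is marked with a word in $Q^n$, where $Q=\{0,1,\dots,q-1\}$. Users who compare their copies discover the positions in which their words differ, and may write any symbols there. A code is frameproof if no small coalition can produce in this way the word of a user outside it.

Formally, the \emph{wide-sense descendant set} $\wdesc(\A)$ of a nonempty set $\A\subseteq Q^n$ consists of the words that agree with the members of $\A$ in every position where these members all agree with each other.

\begin{definition}
A code $\C\subseteq Q^n$ is a \emph{wide-sense $t$-frameproof code} if $\wdesc(\A)\cap\C=\A$ whenever $\A\subseteq\C$ and $1\le|\A|\le t$. The largest size of such a code is denoted by $m_q(n,t)$.
\end{definition}

This paper is about the case $t=2$, in which the definition reads as follows:
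\begin{equation}\label{eq:sep}
\text{for all }\x\in\C\text{ and }\y,\z\in\C\setminus\{\x\}\text{ there is a position }i\text{ with }y_i=z_i\ne x_i .
\end{equation}
Ordinary, or narrow-sense, $2$-frameproof codes only require a position with $x_i\notin\{y_i,z_i\}$. The two notions coincide when $q=2$.

\subsection{Bounds for arbitrary alphabets}
Stinson and Wei~\cite{SW} deduced from Sperner's theorem that $m_q(n,2)\le\binom{n}{\lceil n/2\rceil}+1$. Their bound was refined by Panoui~\cite{Pan}, by Zhou and Zhou~\cite{ZhouZhou}, and most recently by Zhao and Zhang.

\begin{theorem}[\cite{ZZ}, Theorem 2]\label{thm:ZZ}
Let $0<\epsilon<1/2$ and $s=\lceil(1-\epsilon)n/2\rceil-1$. Then
\[
m_q(n,2)\le\max\left\{\sum_{3s-n\le i\le s}\binom ni+1,\ \left(1-\binom{n}{\lfloor\epsilon n\rfloor}^{-1}\right)\binom{n}{\lfloor\frac{n-1}2\rfloor}+2\right\}.
\]
\end{theorem}

All of these bounds have order $2^n/\sqrt n$. Zhao and Zhang asked for an exponential improvement, and conjectured that $m_q(n,2)=o\big(\binom{n}{\lfloor(n-1)/2\rfloor}\big)$ \cite[Conjecture 2]{ZZ}. Their conjecture on the shortest wide-sense $t$-frameproof codes with more than $n$ codewords has since been proved by Huang and Liu~\cite{HL}, but we know of no further progress for $t=2$. Our main result proves the conjecture for $t=2$ with an exponential saving.

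\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and all $q\ge2$,
\[
m_q(n,2)\le 2^{2n/3}.
\]
\end{theorem}

The proof balances two estimates. The first counts pairs of codewords, and is strong when symbols seldom coincide. The second uses multilinear polynomials, and is strong when the positions have small entropy.

\subsection{Explicit bounds and small alphabets}
The following bound holds already for narrow-sense codes; see K\"orner~\cite{Kor} for $q=2$, and Blackburn~\cite{Bla} or Alon and Holzman~\cite{AH} for general $q$.

\begin{theorem}[\cite{Kor,Bla}]\label{thm:classical}
For all $q\ge2$ and $n\ge1$ we have $m_q(n,2)\le2q^{\lceil n/2\rceil}$.
\end{theorem}

For large $n$ this is better than Theorem~\ref{thm:ZZ} exactly when $q\le3$. Our second result holds for every length.

\begin{theorem}\label{thm:explicit}
Let $q\ge2$ and $n\ge1$. Then
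\begin{itemize}
\item[i)] $m_q(n,2)<3^{n/2}+1$;
\item[ii)] $m_q(n,2)\le\left(\frac q2\right)^k+\left(\frac q{q-1}\right)^k2^{n-k}$ for every integer $0\le k\le n$.
\end{itemize}
\end{theorem}

Part i) alone settles the conjecture of Zhao and Zhang. Taking $k=n$, $k=\lceil n\log_32\rceil$ and $k=\lceil n/2\rceil$ in part ii) for $q=3,4,5$, respectively, gives exponents below $2/3$.

\begin{corollary}
We have $m_3(n,2)\le2(3/2)^n=O(2^{0.585n})$, $m_4(n,2)=O(2^{0.631n})$ and $m_5(n,2)=O(2^{0.661n})$.
\end{corollary}

\subsection{Binary codes}
Binary $2$-frameproof codes are also studied as $(2,1)$-separating systems, as families with no focal triple~\cite{AH}, and as subsets of the cube that span only acute angles~\cite{Ran2}. As far as we know, the order $2^{n/2}$ in Theorem~\ref{thm:classical} has not been improved for them. Our third result does so.

\begin{theorem}\label{thm:binary}
We have $m_2(n,2)=O\big(2^{n/2}/\sqrt n\big)$.
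\end{theorem}

Thus the order of the best upper bound known to us drops for every $q$, and it drops exponentially for every $q\ge3$. We do not determine the true exponent for any $q$.

\subsection{Structure of the paper}
Section~\ref{sec:pre} collects three general lemmas. Theorems~\ref{thm:main}, \ref{thm:explicit} and~\ref{thm:binary} are proved in Sections~\ref{sec:main}, \ref{sec:explicit} and~\ref{sec:binary}, respectively, and these three sections can be read in any order. In Section~\ref{sec:conclusion} we discuss what remains open.

\section{Preliminaries}\label{sec:pre}
We write $[n]=\{1,\dots,n\}$ and $\overline S=[n]\setminus S$. The \emph{coincidence set} of two words is $I(\x,\y)=\{i:x_i=y_i\}$. The symbol $\log$ denotes the logarithm to base $2$. For $u\in[0,1]$ put
\[
\varphi(u)=-u\log u,\qquad h(u)=\varphi(u)+\varphi(1-u),
\]
with $\varphi(0)=0$. For a nonempty code $\C$, let $p_i(a)$ be the proportion of codewords that have the symbol $a$ in position $i$. Note that property~\eqref{eq:sep} passes to subcodes.

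\subsection{A polynomial lemma}
The next lemma is proved by the usual linear independence argument, and is closely related to Alon's partite version of the set-pair inequality~\cite{Alon}. Its bound does not involve $q$.

\begin{lemma}\label{lem:poly}
Let $\C\subseteq Q^n$ be a wide-sense $2$-frameproof code, let $\A\subseteq\C$ and let $S\subseteq[n]$. Suppose that for every $\x\in\A$ there is some $\y\in\C\setminus\{\x\}$ with the following property: for each $i\in S$, either $y_i=x_i$, or no member of $\A$ has the symbol $y_i$ in position $i$. Then $|\A|\le2^{n-|S|}$.
\end{lemma}

\begin{proof}
View the symbols as real numbers. For $\x\in\A$, fix a word $\y$ as in the statement and put
\[
f_{\x}(\z)=\prod_{i\in\overline S,\ y_i\ne x_i}(z_i-y_i).
\]
Clearly $f_\x(\x)\ne0$. If $\z\in\A\setminus\{\x\}$, then \eqref{eq:sep} gives a position $i$ with $y_i=z_i\ne x_i$. By the assumption on $\y$ this position is not in $S$, so $f_\x(\z)=0$. Hence the polynomials $f_\x$ are linearly independent. They are multilinear in $n-|S|$ variables, and the bound follows.
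\end{proof}

\subsection{Counting pairs}
The following estimate is in the spirit of the entropy bounds for $B_2$ codes and separable codes; see~\cite{Lin,DD}.

\begin{lemma}\label{lem:pairs}
Let $\C\subseteq Q^n$ be a wide-sense $2$-frameproof code of size $m\ge1$. Choose $X\in\C$ and $i\in[n]$ uniformly and independently, and let $\xi=p_i(X_i)$. Then
\[
\frac{2\log m-1}{n}\le2\,\E\varphi(\xi)+\varphi(1-\E\xi).
\]
\end{lemma}

\begin{proof}
Let $Y$ be an independent copy of $X$. Put $U_j=X_j$ if $X_j=Y_j$, and $U_j=*$ otherwise. The word $U$ determines $\wdesc(\{X,Y\})\cap\C=\{X,Y\}$. By subadditivity of the entropy $H$,
\[
2\log m-1\le H(U)\le\sum_{j=1}^n\Big(\sum_{a\in Q}\varphi\big(p_j(a)^2\big)+\varphi\Big(1-\sum_{a\in Q}p_j(a)^2\Big)\Big).
\]
Now use $\varphi(p^2)=2p\varphi(p)$ and the concavity of $\varphi$.
\end{proof}

\subsection{Regular subcodes}
Call a nonempty code $\C\subseteq Q^n$ \emph{regular} if a uniformly random $X\in\C$ satisfies
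\begin{equation}\label{eq:regular}
\Pr\Big[\sum_{i=1}^n\big(\ell_i(X_i)-\E\ell_i(X_i)\big)\ge d\Big]\le\frac{\sqrt n}{d^2}\sum_{i=1}^n\sum_{a\in Q}\ell_i(a)^2
\end{equation}
for all functions $\ell_1,\dots,\ell_n:Q\to\mathbb R$ and all $d>0$. A standard energy argument produces large regular subcodes.

\begin{lemma}\label{lem:regular}
Every nonempty code $\C_0\subseteq Q^n$ has a regular subcode of size at least $2^{-\sqrt n}|\C_0|$.
\end{lemma}

\begin{proof}
For a nonempty code $\D$, let $p^\D\in\mathbb R^{[n]\times Q}$ be its vector of proportions $p_i(a)$. Its Euclidean norm satisfies $\|p^\D\|^2\le n$. Choose a nonempty $\C\subseteq\C_0$ that maximizes $\log|\C|+\|p^\C\|^2/\sqrt n$. Comparison with $\C_0$ gives $|\C|\ge2^{-\sqrt n}|\C_0|$.

Let $\D\subseteq\C$ be the event in \eqref{eq:regular}, let $\rho$ be its probability, and let $\D'=\C\setminus\D$. As $d>0$ we have $\rho<1$, and we may assume $\rho>0$. Since $p^\C=\rho p^\D+(1-\rho)p^{\D'}$, the maximality of $\C$ gives
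\[
\rho\|p^\D-p^\C\|^2\le\rho\|p^\D\|^2+(1-\rho)\|p^{\D'}\|^2-\|p^\C\|^2\le\sqrt n\,h(\rho)\le\sqrt n.
\]
On the other hand, $d\le\langle\ell,p^\D-p^\C\rangle\le\|\ell\|\,\|p^\D-p^\C\|$, where $\ell=(\ell_i(a))_{i,a}$. Together these give \eqref{eq:regular}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Given a code $\C$, call a symbol $a$ \emph{heavy} in position $i$ if $p_i(a)\ge1/40$, and \emph{light} otherwise. Let $b_i$ be the sum of $p_i(a)$ over the light symbols $a$. For $0\le\sigma\le3/4$ and $0\le u\le1$, define
\begin{gather*}
\pi_\sigma(u)=h\big(\sigma(1-u)\big)-(1-u)h(\sigma),\\
g(\sigma)=\frac1n\sum_{i=1}^n\big(\sigma(1-b_i)-\pi_\sigma(b_i)\big),\qquad
K=\frac1n\sum_{i=1}^n\sum_{a\text{ heavy}}p_i(a)\log\frac{1-b_i}{p_i(a)}.
\end{gather*}
The function $\pi_\sigma(u)$ is nonnegative and concave in $u$, because $h$ is concave. It is convex in $\sigma$, because its second derivative in $\sigma$ equals
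\[
\frac{(1-u)\log e}{\sigma}\Big(\frac1{1-\sigma}-\frac1{1-\sigma(1-u)}\Big)\ge0 .
\]
Hence $g$ is concave. As $g(0)=0$, we obtain
\begin{equation}\label{eq:scale}
g(\theta\sigma)\ge\theta g(\sigma)\qquad\text{for }0\le\theta\le1.
\end{equation}

We first bound the size of a code in terms of $g$ and $K$. The idea is to reveal the heavy symbols of a codeword in a random set of positions. Either this identifies the codeword, or Lemma~\ref{lem:poly} applies.

\begin{proposition}\label{prop:reveal}
Let $n$ be larger than a suitable absolute constant, and let $\C\subseteq Q^n$ be a regular wide-sense $2$-frameproof code of size $m$. Then, for every $0<\sigma\le3/4$,
\[
\log m\le n\max\{\sigma K,\ 1-g(\sigma)\}+2n^{4/5}+2.
\]
\end{proposition}

\begin{proof}
For a heavy symbol $a$ in position $i$, put $p_i'(a)=p_i(a)/(1-b_i)$. Let $X\in\C$ be uniform. Independently of $X$, form a set $R$ by including each position that has a heavy symbol independently with probability $\sigma$. Define a random word $V$ as follows.
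\begin{itemize}
\item If $i\notin R$, then $V_i=*$.
\item If $i\in R$ and $X_i$ is heavy, then $V_i=X_i$.
\item If $i\in R$ and $X_i$ is light, then $V_i$ is a heavy symbol drawn independently from $p_i'$.
\end{itemize}
Let $S=\{i\in R:X_i\text{ is heavy}\}$. Let $B(V)$ be the set of words $\y$ such that, whenever $V_i\ne*$, the symbol $y_i$ either equals $V_i$ or is light. Note that $X\in B(V)$.

Let $\nu$ be the product of the distributions of $V_1,\dots,V_n$; its $i$-th factor gives mass $\sigma p_i'(a)$ to each heavy symbol $a$. Let $\omega$ be the distribution of a set that contains each $i$ independently with probability $s_i=\sigma(1-b_i)$. Define
\[
\Lambda_1=\log\frac{\Pr[V\mid X]}{\nu(V)}=\sum_{i\in S}\log\frac1{p_i'(X_i)},\qquad
\Lambda_2=n-|S|+\log\frac{\Pr[S\mid X]}{\omega(S)},
\]
where the conditional probabilities are evaluated at the observed values. Then $\E\Lambda_1=n\sigma K$. Also $\E|S|=\sum_is_i$, $\E\log\Pr[S\mid X]=-\sum_i(1-b_i)h(\sigma)$ and $\E\log\omega(S)=-\sum_ih(s_i)$, so $\E\Lambda_2=n(1-g(\sigma))$. Put $r=\max\{\E\Lambda_1,\E\Lambda_2\}+2n^{4/5}$.

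\begin{claim}\label{claim:conc}
With probability at least $1/2$, both $\Lambda_1\le r$ and $\Lambda_2\le r$.
\end{claim}

\begin{proof}
Each $\Lambda_j$ is a sum of $n$ terms, one for each position. The terms of $\Lambda_1$ lie in $[0,\log40]$. The $i$-th term of $\Lambda_2$ equals
\[
\log\frac1{1-b_i},\qquad 1+\log\frac{1-\sigma}{1-s_i}\qquad\text{or}\qquad1+\log\frac1{1-s_i},
\]
according as $i\in S$, or $i\notin S$ and $X_i$ is heavy, or $X_i$ is light. So these terms lie in $[-1,\log40]$. Given $X$ the terms are independent, and Chebyshev's inequality shows that $\Lambda_j\le\E[\Lambda_j\mid X]+n^{4/5}$ with probability $1-O(n^{-3/5})$.

The conditional mean of the $i$-th term is a bounded function of $X_i$ that is constant on the light symbols. After subtracting that constant, we obtain a bounded function $\ell_i$ supported on at most $40$ symbols. By \eqref{eq:regular} with $d=n^{4/5}$, we have $\E[\Lambda_j\mid X]\le\E\Lambda_j+n^{4/5}$ with probability $1-O(n^{-1/10})$. All implied constants are absolute, so the claim follows.
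\end{proof}

We now split the event of Claim~\ref{claim:conc} into two cases.

\textbf{Case 1.} The only codeword in $B(V)$ is $X$. For each value $\mathbf v$ of $V$, at most one value $\x$ of $X$ falls in this case, and $\Lambda_1\le r$ gives $\Pr[X=\x,V=\mathbf v]\le2^r\nu(\mathbf v)/m$. Summing over $\mathbf v$, this case has probability at most $2^r/m$.

\textbf{Case 2.} There is a codeword $\y\ne X$ in $B(V)$. Fix a value $S_0$ of $S$, and let $\A$ be the set of values of $X$ that occur in this case together with $S=S_0$. Every member of $\A$ is heavy throughout $S_0$, while for $i\in S_0$ the symbol $y_i$ either equals $X_i$ or is light. So $|\A|\le2^{n-|S_0|}$ by Lemma~\ref{lem:poly}. For $\x\in\A$, the inequality $\Lambda_2\le r$ gives $\Pr[X=\x,S=S_0]\le2^{r-n+|S_0|}\omega(S_0)/m$. Summing over $\x$ and $S_0$, this case also has probability at most $2^r/m$.

Therefore $1/2\le2^{r+1}/m$, as required.
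\end{proof}

To combine this with Lemma~\ref{lem:pairs}, we need some inequalities in one variable. The tangent lines to the concave function $\varphi(1-u)$ at $u=1/4$ and $u=2/5$ give
\begin{equation}\label{eq:tangents}
\varphi(1-u)\le0.0544+1.0277u,\qquad\varphi(1-u)\le0.1599+0.7058u\qquad(0\le u\le1).
\end{equation}

\begin{lemma}\label{lem:numeric}
Let $F_1(u)=2\varphi(u)+0.0544+1.0277u$ and $F_2(u)=2\varphi(u)+0.1599+0.7058u$.
\begin{itemize}
\item[i)] If $0\le u\le1/40$, then $F_1(u)\le0.347$ and $F_2(u)\le0.444$.
\item[ii)] If $1/40\le u\le1$, then $F_1(u)\le1.9214-0.295\log(1/u)$ and $F_2(u)\le1.516$.
\end{itemize}
\end{lemma}

\begin{proof}
Both functions increase on $[0,1/40]$, and $2\varphi(1/40)<0.2661$. This gives i). The maximum of $F_2$ is attained at $u=2^{0.3529}/e$, and equals $0.1599+2^{1.3529}(\log e)/e<1.5156$.

Let $G(u)=F_1(u)+0.295\log(1/u)$. Then
\[
G'(u)=1.0277-\Big(2\ln u+2+\frac{0.295}u\Big)\log e,\qquad G''(u)=\frac{0.295-2u}{u^2}\log e .
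\]
So $G$ is convex on $[1/40,0.1475]$ and concave on $[0.1475,1]$. Since $0<G'(0.34)<0.004$ and $G'(0.35)<0$, the maximum of $G$ on $[1/40,1]$ is attained either at $1/40$ or in $[0.34,0.35]$. Finally, $G(1/40)<1.917$ and $G(0.34)+0.01\cdot0.004<1.92131+0.00004<1.9214$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and suppose that some wide-sense $2$-frameproof code of length $n$ has more than $2^{2n/3}$ codewords. By Lemma~\ref{lem:regular}, it has a regular subcode $\C$ whose size $m$ satisfies
\begin{equation}\label{eq:large}
\log m\ge\frac{2n}3-\sqrt n.
\end{equation}
All quantities below refer to $\C$. Let $\xi$ be as in Lemma~\ref{lem:pairs}, and put
\[
b=\Pr[\xi<1/40]=\frac1n\sum_ib_i,\qquad K_0=\E\big[\mathbf 1_{\{\xi\ge1/40\}}\log(1/\xi)\big]=K+\frac1n\sum_i\varphi(1-b_i).
\]
By Lemma~\ref{lem:pairs}, \eqref{eq:tangents} and \eqref{eq:large}, both $\E F_1(\xi)$ and $\E F_2(\xi)$ are at least $1.333$. Lemma~\ref{lem:numeric} now gives
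\[
1.333\le1.9214(1-b)-0.295K_0+0.347b,\qquad1.333\le1.516(1-b)+0.444b,
\]
and hence
\begin{equation}\label{eq:Kb}
K_0\le1.995(1-b)-3.34b,\qquad b\le0.171.
\end{equation}
Define
\[
\Theta_\sigma(u)=\frac2\sigma\pi_\sigma(u)-\varphi(1-u)=\varphi(1-u)+\frac2\sigma\big(\varphi(1-\sigma+\sigma u)-(1-u)\varphi(1-\sigma)\big).
\]
The second expression shows that $\Theta_\sigma$ is concave on $[0,1]$ and vanishes at $0$.

\begin{claim}\label{claim:sigma}
There is some $\sigma\in\{2/3,3/4\}$ such that $g(\sigma)\ge0.334$ and $\Theta_\sigma(b)\le3.34b$.
\end{claim}

\begin{proof}
By concavity of $\pi_\sigma$, we have $g(\sigma)\ge\sigma(1-b)-\pi_\sigma(b)$.

\textbf{Case 1.} Suppose that $b\le0.14$, and take $\sigma=2/3$. The concave functions $\pi_\sigma$ and $\Theta_\sigma$ vanish at $0$, and their derivatives there are $\log3$ and $3\log3-\log e<3.32$. So $\Theta_\sigma(b)\le3.34b$, and $g(\sigma)\ge\frac23\cdot0.86-0.14\log3>0.35$.

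\textbf{Case 2.} Suppose that $0.14<b\le0.171$, and take $\sigma=3/4$. The ratio $\Theta_\sigma(u)/u$ is non-increasing, and
\[
\Theta_\sigma(0.14)=\varphi(0.86)+\tfrac83\big(\varphi(0.355)-0.43\big)<0.455<3.34\cdot0.14.
\]
So $\Theta_\sigma(b)\le3.34b$. On $[0,0.171]$ we have $\sigma(1-u)>1/2$, so $\pi_\sigma$ is increasing there. Thus
\[
g(\sigma)\ge0.62175-h(0.62175)+0.829\,h(3/4)>0.62175-0.9569+0.6725>0.334.\qedhere
\]
\end{proof}

Fix $\sigma$ as in Claim~\ref{claim:sigma}. By the concavity of $\Theta_\sigma$, \eqref{eq:Kb} and the inequality $g(\sigma)\le\sigma(1-b)$,
\[
\sigma K-2g(\sigma)=\sigma\Big(K_0-2(1-b)+\frac1n\sum_i\Theta_\sigma(b_i)\Big)\le-0.005\,\sigma(1-b)\le-0.005\,g(\sigma).
\]
That is, $\sigma K\le1.995\,g(\sigma)$. Let $\theta=0.334/g(\sigma)\in(0,1]$. Then $\theta\sigma K\le1.995\cdot0.334<0.6664$, and $1-g(\theta\sigma)\le0.666$ by \eqref{eq:scale}. Proposition~\ref{prop:reveal}, applied with $\theta\sigma$ in place of $\sigma$, gives
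\[
\log m\le0.6664\,n+2n^{4/5}+2 .
\]
This contradicts \eqref{eq:large} once $n$ exceeds an absolute constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}
Both parts follow quickly from Lemma~\ref{lem:poly}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\C\subseteq Q^n$ be a wide-sense $2$-frameproof code of size $m\ge1$.

i) Fix a proper subset $S$ of $[n]$, and consider the ordered pairs $(\x,\y)$ of codewords with $I(\x,\y)=S$. By Lemma~\ref{lem:poly}, at most $2^{n-|S|}$ words $\x$ occur in them. Each $\x$ occurs with only one $\y$, since $I(\x,\z)=S$ implies $\z\in\wdesc(\{\x,\y\})$. Summing over $S$ gives $m(m-1)\le3^n-1$, so $(m-1)^2<3^n$.

ii) There are $m(q-1)^k$ pairs $(\x,\mathbf a)\in\C\times Q^k$ with $a_i\ne x_i$ for all $i\in[k]$. To each of them attach the box
\[
\{x_1,a_1\}\times\dots\times\{x_k,a_k\}\times Q^{n-k}.
\]
If $\x$ is the only codeword in this box, then the box determines the pair. So there are at most $\binom q2^k$ pairs of this kind.

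Now fix $\mathbf a$, and let $\A$ be the set of those $\x$ whose box contains a second codeword $\y$. For $i\in[k]$ we have $y_i\in\{x_i,a_i\}$, and no member of $\A$ has the symbol $a_i$ in position $i$. So $|\A|\le2^{n-k}$ by Lemma~\ref{lem:poly}. Altogether,
\[
m(q-1)^k\le\binom q2^k+q^k2^{n-k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:binary}}\label{sec:binary}
In this section the two symbols are $-1$ and $1$. Following Cohen, Randriam and Z\'emor~\cite{CRZ}, call a set $S$ of positions a \emph{witness} for a codeword $\x$ if no other codeword agrees with $\x$ on $S$. For a code $\D\subseteq\{-1,1\}^N$, let
\[
W(\D)=\sum_{\x\in\D}\ \sum_{S\text{ not a witness for }\x}2^{|S|}\binom N{|S|}^{-1}.
\]
The classical proof of Theorem~\ref{thm:classical} uses one partition of the positions into two halves. We gain a factor $\sqrt n$ by using linearly many sizes of $S$ at once. The upper bound on $W$ comes from an analogue for subcubes of Lubell's chain argument~\cite{Lub}.

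\begin{lemma}\label{lem:upper}
If $\C\subseteq\{-1,1\}^n$ is a $2$-frameproof code, then $W(\C)\le2^{n+1}$.
\end{lemma}

\begin{proof}
Fix the positions one at a time, in a uniformly random order and to independent uniform values. This gives subcubes $B_0\supset B_1\supset\dots\supset B_n$, where $B_j$ is uniform among the $2^j\binom nj$ subcubes with $j$ fixed positions. If $j<n$ and $B_j$ contains exactly one codeword, then, whatever the earlier choices, $B_{j+1}$ keeps it with probability $1/2$ and otherwise contains no codeword. So the expected number of $j$ with $|B_j\cap\C|=1$ is at most $1+\frac12+\frac14+\dots=2$. In other words,
\[
\sum_{\x\in\C}\ \sum_{T\text{ a witness for }\x}2^{-|T|}\binom n{|T|}^{-1}\le2.
\]
By \eqref{eq:sep}, if $S$ is not a witness for $\x$, then $\overline S$ is. Taking $T=\overline S$ and multiplying by $2^n$ completes the proof.
\end{proof}

The lower bound on $W$ holds for all codes of a suitable size. It uses the moment inequality of Sidelnikov~\cite{Sid}, whose short proof is included below.

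\begin{lemma}\label{lem:lower}
There is an absolute constant $c>0$ with the following property. If $N$ is sufficiently large and $\D\subseteq\{-1,1\}^N$ has size $L$, where $2\cdot10^{-6}N\le\ln L\le9\cdot10^{-6}N$, then $W(\D)\ge cNL^2$.
\end{lemma}

\begin{proof}
For $0\le s\le1$, give each $S\subseteq[N]$ the weight $(2s)^{|S|}(1-s)^{N-|S|}$. Let $W_s$ be the total weight of $S$ over all pairs $(\x,S)$ such that $S$ is not a witness for $\x\in\D$. By the beta integral,
\[
W(\D)=(N+1)\int_0^1W_s\,ds.
\]
So it suffices to prove that $W_s\ge L^2/4$ when $s=\tanh\lambda$ and $10^{-4}\le\lambda\le2\cdot10^{-4}$.

Put $\psi(u)=e^{\lambda u}/\cosh^N\lambda$. The subsets of a set $J$ have total weight
\[
(1+s)^{|J|}(1-s)^{N-|J|}=\psi(2|J|-N),
\]
which equals $\psi(\langle\x,\y\rangle)$ when $J=I(\x,\y)$. Moreover, $S$ fails to be a witness for $\x$ exactly when $S\subseteq I(\x,\y)$ for some $\y\in\D\setminus\{\x\}$.

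\begin{claim}\label{claim:moments}
Summing over ordered pairs of distinct codewords, $\sum_{\x\ne\y}\psi(\langle\x,\y\rangle)\ge L^2/2$.
\end{claim}

\begin{proof}
Let $X,Y\in\D$ be independent and uniform, and let $Z$ be a sum of $N$ independent uniform signs. For every integer $j\ge0$,
\[
\E\langle X,Y\rangle^j=\sum_{i_1,\dots,i_j}\big(\E X_{i_1}\cdots X_{i_j}\big)^2\ge\E Z^j\ge0,
\]
because $\E Z^j$ counts the tuples in which every index occurs an even number of times, and each such tuple contributes $1$ to the sum.

Let $k$ be the least odd integer with $k\ge3\lambda^2N+2$, and let $P(u)=\sum_{j=0}^ku^j/j!$. As $k$ is odd, $P(u)\le e^u$ for all real $u$. Therefore
\[
\frac1{L^2}\sum_{\x\ne\y}e^{\lambda\langle\x,\y\rangle}\ge\E P(\lambda\langle X,Y\rangle)-\frac{P(\lambda N)}L\ge\E P(\lambda Z)-\frac{P(\lambda N)}L.
\]
The moments of $Z$ are nonnegative, so
\[
\cosh^N\lambda-\E P(\lambda Z)=\sum_{j>k}\frac{\lambda^j\,\E Z^j}{j!}\le2^{-k}\,\E e^{2\lambda Z}\le2^{-k}e^{2\lambda^2N}\le\frac14.
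\]
Since $k\le3\lambda^2N+4$ and $\ln(1/\lambda)<9.22$, we also have, for large $N$,
\[
P(\lambda N)\le\lambda^{-k}e^{\lambda^2N}\le e^{29\lambda^2N+37}\le e^{1.2\cdot10^{-6}N+37}\le\frac L4.
\]
Hence $L^{-2}\sum_{\x\ne\y}e^{\lambda\langle\x,\y\rangle}\ge\cosh^N\lambda-\frac12\ge\frac12\cosh^N\lambda$.
\end{proof}

\textbf{Case 1.} Suppose that $\langle\x,\y\rangle\ge N/5$ for some distinct $\x,\y\in\D$. This pair alone gives
\[
W_s\ge\psi(N/5)\ge e^{\lambda N/5-\lambda^2N/2}\ge e^{1.9\cdot10^{-5}N}\ge L^2.
\]

\textbf{Case 2.} Otherwise, distinct codewords agree in fewer than $3N/5$ positions. Any three binary words satisfy
\[
|I(\x,\y)|+|I(\x,\z)|+|I(\y,\z)|=N+2|I(\x,\y)\cap I(\x,\z)|.
\]
So $|I(\x,\y)\cap I(\x,\z)|<2N/5$ for distinct $\x,\y,\z\in\D$, and the subsets of this intersection have total weight at most $\psi(-N/5)\le e^{-\lambda N/5}\le L^{-2}$. Applying Bonferroni's inequality for each $\x$, and then Claim~\ref{claim:moments}, we obtain
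\[
W_s\ge\sum_{\x\ne\y}\psi(\langle\x,\y\rangle)-L^3\cdot L^{-2}\ge\frac{L^2}2-L\ge\frac{L^2}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $n$ be large, and let $\C\subseteq\{-1,1\}^n$ be a $2$-frameproof code of size $m$. We may assume that $m\ge2^{n/3}$. Put $L=\lceil\exp(4\cdot10^{-6}n)\rceil$, and let $j\ge0$ be the integer with $m/4<2^jL\le m/2$. Theorem~\ref{thm:classical} gives $j\le n/2$. So $N=n-j$ lies between $n/2$ and $n$, and the pair $N,L$ satisfies the hypothesis of Lemma~\ref{lem:lower}.

For each $j$-set $S_0\subseteq[n]$, partition $\C$ into at most $2^j$ classes according to the symbols on $S_0$. Split each class into groups of size $L$, discarding fewer than $L$ words. This produces at least $(m-2^jL)/L\ge m/(2L)$ groups. Restricted to $\overline{S_0}$, each group is a code of length $N$ and size $L$. If $S_1\subseteq\overline{S_0}$ is not a witness for $\x$ within its group, then $S_0\cup S_1$ is not a witness for $\x$ in $\C$.

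If $S_0$ is a uniform $j$-set and $S_1$ is a uniform $r$-subset of $\overline{S_0}$, then $S_0\cup S_1$ is a uniform $(j+r)$-set. Averaging over $S_0$ and summing over $r$, we deduce from Lemma~\ref{lem:lower} that
\[
W(\C)\ge2^j\cdot\frac m{2L}\cdot cNL^2\ge\frac{c}{16}\,nm^2.
\]
By Lemma~\ref{lem:upper}, it follows that $m^2\le2^{n+5}/(cn)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that wide-sense $2$-frameproof codes have rate at most $2/3$ over every alphabet. The best lower bound that we know is only about $0.2076$, and it comes from the binary codes of Randriambololona~\cite{Ran1}. The natural next target is to match the binary upper bound for all alphabets.

\begin{conjecture}\label{conj:half}
As $n\to\infty$, we have $m_q(n,2)\le2^{(1/2+o(1))n}$ uniformly in $q$.
\end{conjecture}

We have not been able to prove this, even for $q=3$. It does hold for group codes.

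\begin{proposition}
Let $Q$ be a finite group. If a subgroup $\C$ of $Q^n$ is a wide-sense $2$-frameproof code, then $|\C|\le2^{n/2+1}$.
\end{proposition}

\begin{proof}
We may assume that $|\C|\ge2$. Let $\mathbf e$ be the identity, and let $\x\in\C\setminus\{\mathbf e\}$. The projection of $\C$ onto the positions in $I(\x,\mathbf e)$ has kernel $\wdesc(\{\x,\mathbf e\})\cap\C=\{\x,\mathbf e\}$. In particular $\x$ has order $2$. So $\C$ is a $2$-group, and its projection onto position $i$ has order $2^{r_i}$ for some integer $r_i\ge0$. The size of the kernel also gives
\[
\log|\C|-1\le\sum_{i\in I(\x,\mathbf e)}r_i.
\]
For a uniform $\x\in\C\setminus\{\mathbf e\}$, the position $i$ lies in $I(\x,\mathbf e)$ with probability at most $2^{-r_i}$. Averaging gives $\log|\C|-1\le\sum_ir_i2^{-r_i}\le n/2$.
\end{proof}

For binary codes, Theorem~\ref{thm:binary} leaves the exponent $1/2$ unchanged, and it remains open whether $m_2(n,2)\le2^{(1/2-\delta)n}$ for some fixed $\delta>0$ and all large $n$.

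\end{document}
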